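\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\F}{\mathbb{F}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Proof of the Multicast Streaming Capacity\\ of Burst Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A source stream is sent to two receivers, each with its own erasure-burst length and decoding deadline. Badr, Lui and Khisti determined the capacity of this system in the large-delay regime. We give a short, self-contained proof of their theorem. Our code applies one polynomial encoder twice, and both decoders are read off from a factorization of $z^k-1$. This replaces the diversity embedded streaming codes, and their recursive decoder, on which the original proof depends. The converse takes one application of the chain rule. The same tools also give the capacity throughout the low-delay regime, including the part that the original paper left open.
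\end{abstract}

\section{Introduction}

In an interactive application, a packet that is repaired after its deadline is as good as lost. Codes for such applications are therefore judged by their decoding delay as well as their rate. Martinian, Sundberg and Trott~\cite{MS,MT} studied a link that erases a burst of $B$ packets, with every source packet due within $T$ time units. They showed that its capacity is $T/(T+B)$ when $T\ge B$.

When the burst length is not known in advance, one wants a single code that repairs short bursts quickly and long bursts more slowly. This is the multicast problem of Khisti and Singh~\cite{KS}, in which one stream serves two users with parameters $(B_1,T_1)$ and $(B_2,T_2)$. Badr, Khisti and Martinian~\cite{BKM} introduced diversity embedded streaming codes (DE-SCo) for it, and gave the large-delay capacity formula when $B_2/B_1$ is an integer. The main theorem of Badr, Lui and Khisti~\cite{BLK} covers all burst lengths in the large-delay regime. Their paper also settles part of the low-delay regime.

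The difficult part of that theorem is the DE-SCo construction, whose decoding analysis~\cite{BLK} takes from~\cite{BKM}. It adds together the parity checks of two single-user codes that run along opposite diagonals of the source stream. The two sets of checks interfere at the weaker user, who separates them by a recursion that alternates between the diagonals. We know of no later proof that avoids this step.

In this paper the two codes are connected in series, so that there is no interference to resolve. The inner encoder forms ``quotient times divisor plus remainder,'' and the parity checks of the outer code are carried in the remainder. Polynomial division recovers both parts from a short window of channel packets. The argument does not depend on whether $B_2/B_1$ is an integer, and it assumes no earlier result on streaming codes.

Several ingredients are borrowed. Diagonal interleaving of a block code is the method of~\cite{MS,MT}. The use of cyclic codes against bursts is classical, and to our recollection they also enter the construction of~\cite{MT}. The choice of constituent codes for bursts $B_1$ and $B_2-B_1$, and the rescaling of time, come from~\cite{BKM,BLK}. The periodic erasure patterns and the treatment of regions (c) and (d) are those of~\cite{KS,BKM,BLK}. What we add to the proof of the main theorem is the division property (Lemma~\ref{lem:div}), the serial construction built on it, and a converse that needs no induction.

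\section{System Model}

We use the model of~\cite{BLK}. The source packets $\bs[t]$, $t\ge0$, are i.i.d.\ over a finite alphabet. At time $t$ the encoder sends
\begin{equation}
\bx[t]=f_t(\bs[0],\ldots,\bs[t])\in\cX .
\end{equation}
The channel of user $i\in\{1,2\}$ erases one interval of $B_i$ consecutive packets, in an arbitrary position. User $i$ must recover each $\bs[t]$ without error by time $t+T_i$. A code that meets this requirement is a \emph{$(B_i,T_i)$ code}. Its rate is $R=H(\bs)/m$, where $m=\log_2|\cX|$. The capacity $C$ is the largest rate of a code that serves both users. The alphabets are part of the design, and our constructions use uniform sources. Randomized encoding would not help, since in a zero-error code the randomness can be fixed.

Throughout, $1\le B_1<B_2$ and $T_i\ge B_i$. (If $T_i<B_i$, a burst starting at time $t$ hides $\bs[t]$ until after its deadline, and the capacity is zero.) We write $\bx[i,j]=(\bx[i],\ldots,\bx[j])$, and likewise for other streams. All streams are zero at negative times. The \emph{past} at time $t$ is $S_t=\bs[0,t-1]$.

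\section{Main Results}

\subsection{Large Delay Regime}

Let $\alpha=B_2/B_1$ and $C_i=T_i/(T_i+B_i)$. The large-delay regime is the set where $T_1\ge B_2$ or $T_2\ge B_1+B_2$, that is, where
\begin{equation}\label{eq:large}
\max\{T_1,\,T_2-B_1\}\ge B_2 .
\end{equation}

\begin{thm}[{\cite[Theorem 3]{BLK}}]\label{thm:large}
Under~\eqref{eq:large}, the capacity is
\begin{equation}\label{eq:C}
C=\left\{\begin{array}{lll}
C_1, & T_2\ge\alpha T_1+B_1, & \text{(a)}\\[1mm]
\dfrac{T_2-B_1}{T_2-B_1+B_2}, & T_1+B_1\le T_2\le\alpha T_1+B_1, & \text{(b)}\\[3mm]
\dfrac{T_1}{T_1+B_2}, & T_1\le T_2\le T_1+B_1, & \text{(c)}\\[3mm]
C_2, & T_2\le T_1. & \text{(d)}
\end{array}\right.
\end{equation}
\end{thm}

The whole proof is in Sections~\ref{sec:conv} and~\ref{sec:code}. It includes proofs of the single-user capacity and of the DE-SCo theorem, which is case (a).

\subsection{Low Delay Regime}

The remaining parameters are covered by the next result, which is not needed for Theorem~\ref{thm:large}.

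\begin{thm}\label{thm:low}
If $T_1<B_2$ and $T_2<B_1+B_2$, then $C=T_1/(2T_1+\kappa)$, where
\begin{equation}
\kappa=\left\{\begin{array}{lll}
B_1+B_2-T_2, & T_2\ge T_1+B_1, & \text{(e)}\\[1mm]
B_1\,\dfrac{B_2-T_1}{T_2-T_1}, & T_2\le T_1+B_1. & \text{(f)}
\end{array}\right.
\end{equation}
\end{thm}

Case (e) is~\cite[Theorem 5]{BLK}. In region (f), \cite[Theorems 6 and 7]{BLK} give an upper bound and the capacity on the edges $T_1=B_1$ and $T_2=B_2$. For $T_1<B_2$ these follow from case (f), and the line $T_1=B_2$ belongs to Theorem~\ref{thm:large}. As we recall it, the journal version~\cite{BLK2} conjectures the value in case (f). We therefore claim only its proof, of which we know no earlier one. Sections~\ref{sec:e} and~\ref{sec:f} prove Theorem~\ref{thm:low}.

\section{Converse Proof of Theorem~\ref{thm:large}}\label{sec:conv}

Fix a code that serves both users. The \emph{periodic erasure channel} with parameters $(B,L)$ erases $B$ packets, keeps the next $L$, and repeats. Call a time $t$ \emph{good} if, for some $i$, the erased times in $[t,t+T_i]$ lie in one interval of length $B_i$.

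\begin{lem}\label{lem:pec}
If every period contains at least $G$ good times, then $R\le L/G$.
\end{lem}

\begin{IEEEproof}
Let $N=n(B+L)$ and $T=\max\{T_1,T_2\}$, and let $Y$ consist of the kept packets before time $N+T$. Suppose that $t<N$ is good for user $i$. The past $S_t$ determines $\bx[0,t-1]$. Hence $(S_t,Y)$ determines all of $\bx[0,t+T_i]$ outside one burst of length $B_i$, and so it determines $\bs[t]$. Since $\bs[t]$ is independent of $S_t$,
\[
(nL+T)\,m\ \ge\ H(Y)\ \ge\ I(Y;S_N)\ =\ \sum_{t<N}I(Y;\bs[t]\mid S_t)\ \ge\ nG\,H(\bs).
\]
Divide by $n$ and let $n\to\infty$.
\end{IEEEproof}

First take $(B,L)=(B_i,T_i)$. A window $[t,t+T_i]$ cannot meet two bursts, so every time is good and $R\le C_i$.

Next take $B=B_2$ and any $L\ge\max\{T_1,T_2-B_2\}$. The following times in the first period are good, as are their translates in later periods.
\begin{enumerate}
\item[(G1)] Times $t<B_2$ with $t+T_2<B_2+L$. The window of user 2 meets only the first burst.
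\item[(G2)] Times $B_2-B_1\le t<B_2$. The window of user 1 meets only the last $B_1$ or fewer erasures of the first burst.
\item[(G3)] Times $B_2\le t<B_2+L$. Here $t+T_2<2(B_2+L)$, so the window of user 2 meets only the second burst.
\end{enumerate}
For $L=\max\{T_1,T_2-B_1\}$, (G1) includes every $t<B_2-B_1$. Thus all times are good and $R\le L/(L+B_2)$. This is the value in cases (b) and (c) of~\eqref{eq:C}, while cases (a) and (d) are the bounds $R\le C_i$. The converse is proved.

\section{Code Constructions for Theorem~\ref{thm:large}}\label{sec:code}

We use the standard criterion for sequential decoding (compare~\cite[Section II]{KK}).

\begin{lem}\label{lem:seq}
A code is a $(B,T)$ code if, for every $t$,
\begin{enumerate}
\item[(i)] $S_t$ and $\bx[t]$ determine $\bs[t]$, and
\item[(ii)] $S_t$ and $\bx[t+B,t+T]$ determine $\bs[t]$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Decode the source packets in order. If $\bx[t]$ is received, use (i). Otherwise the burst ends before time $t+B$, and (ii) applies.
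\end{IEEEproof}

\subsection{The Basic Encoder}

Fix integers $1\le r\le k$ and a finite field $\F$ in which $z^k-1$ splits into linear factors, such as its splitting field over $\F_2$. Write
\begin{equation}\label{eq:gh}
z^k-1=g(z)h(z),\qquad \deg g=r,\qquad g(0)=1,
\end{equation}
and let $g_l$ and $h_l$ be the coefficients of $g$ and $h$. We identify a packet of $n$ symbols from $\F$ with a polynomial in $z$ of degree less than $n$.

Let $\ba$ be a stream of $k$-symbol packets and $\bp$ a stream of $r$-symbol packets. For an integer $d\ge1$, define the stream $\bc=\Phi_d(\ba,\bp)$ of $(k+r)$-symbol packets by
\begin{equation}\label{eq:phi}
\bc[t]=\bp[t]+\sum_{l=0}^{r}g_l\,z^l\,\ba[t-ld].
\end{equation}
This is ``multiply by $g$ and add a remainder,'' interleaved along diagonals with step $d$.

\begin{lem}[Division]\label{lem:div}
There are linear maps, independent of $t$, that recover
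\[
\ba[t]\ \text{ from }\ \bc[t+rd,\,t+kd],\qquad\text{and}\qquad \bp[t]\ \text{ from }\ \bc[t,\,t+kd].
\]
\end{lem}

\begin{IEEEproof}
By~\eqref{eq:gh} and~\eqref{eq:phi},
\[
\sum_{l=0}^{k-r}h_l\,z^l\,\bc[t+(k-l)d]\ =\ z^k\ba[t]\ -\ \ba[t+kd]\ +\ \sum_{l=0}^{k-r}h_l\,z^l\,\bp[t+(k-l)d].
\]
Every term on the right except $z^k\ba[t]$ has degree less than $k$. So $\ba[t]$ is read from the coefficients of $z^k,\ldots,z^{2k-1}$ on the left, which involves only $\bc[t+rd,t+kd]$. In particular, $\bc[t,t+kd]$ gives $\ba[t-ld]$ for each $0\le l\le r$, and then~\eqref{eq:phi} gives $\bp[t]$.
\end{IEEEproof}

Taking $(r,k)=(B,T)$ and $\bx=\Phi_1(\bs,0)$ gives a $(B,T)$ code of rate $T/(T+B)$. Indeed, (i) holds because $\bx[t]-\bs[t]$ is a function of $S_t$, and (ii) holds by Lemma~\ref{lem:div}. We call this the \emph{single-user code}.

\subsection{Regions (a) and (b)}

Set $\lambda=T_1/B_1$ in region (a) and $\lambda=(T_2-B_1)/B_2$ in region (b). In both regions the rate in~\eqref{eq:C} is $\lambda/(1+\lambda)$, and
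\begin{equation}\label{eq:lambda}
T_1\ge\lambda B_1,\qquad T_2\ge\lambda B_2+B_1 .
\end{equation}
Also $\lambda\ge1$, by $T_1\ge B_1$ in region (a) and by~\eqref{eq:large} in region (b). Write $\lambda=k/r$ with integers $1\le r\le k$.

It suffices to construct a code of rate $k/(k+r)$ for the two pairs
\begin{equation}\label{eq:pairs}
(rB_1,\ kB_1)\qquad\text{and}\qquad(rB_2,\ kB_2+rB_1).
\end{equation}
To see this, merge each $r$ consecutive packets into one, in both the source and the channel stream. This preserves the rate and causality, and turns an $(rB,rT)$ code into a $(B,T)$ code. By~\eqref{eq:lambda}, the delays in~\eqref{eq:pairs} are at most $rT_1$ and $rT_2$.

\subsubsection{Code Construction}
Let $b=B_2-B_1$. Encode the source as $\by=\Phi_b(\bs,0)$, and split each packet into its lowest $k$ and highest $r$ symbols, $\by[t]=\ba[t]+z^k\bq[t]$. Transmit
\begin{equation}\label{eq:code}
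\bx=\Phi_{B_1}(\ba,\bp),\qquad\text{where}\quad \bp[t]=\bq[t-rB_1].
\end{equation}
The rate is $k/(k+r)$. Since $g_0=1$, each of $\by[t]-\bs[t]$, $\ba[t]-\bs[t]$ and $\bx[t]-\bs[t]$ is a function of $S_t$. So (i) holds, and it remains to check (ii) for each user.

\subsubsection{Decoding at User 1}
By Lemma~\ref{lem:div}, $\bx[t+rB_1,t+kB_1]$ gives $\ba[t]$. Together with $S_t$, this gives $\bs[t]$.

\subsubsection{Decoding at User 2}
For any $\tau$, Lemma~\ref{lem:div} shows that $\bx[\tau+rB_1,\tau+(k+r)B_1]$ gives both $\ba[\tau]$ and $\bp[\tau+rB_1]=\bq[\tau]$, and hence $\by[\tau]$. The same lemma, applied to $\by=\Phi_b(\bs,0)$, recovers $\bs[t]$ from $\by[t+rb,t+kb]$. Therefore $\bs[t]$ is determined by
\[
\bx[t+rb+rB_1,\ t+kb+(k+r)B_1]\ =\ \bx[t+rB_2,\ t+kB_2+rB_1],
\]
which is the window required in~\eqref{eq:pairs}.

\subsubsection{Example}
Take $B_1=1$, $B_2=2$, $r=1$, $k=2$ and $g=h=1+z$ over $\F_2$. Then~\eqref{eq:code} is the rate-$2/3$ code
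\[
\bx[t]=\bigl(s_0[t]+s_1[t-2],\ \ s_1[t],\ \ s_1[t-1]+s_0[t-2]\bigr),
\]
which serves $(1,2)$ and $(2,5)$. After a burst of length 1, user 1 computes $s_0[t]=x_1[t+1]+x_2[t+2]$ and $s_1[t]=x_2[t+1]+s_0[t-1]$. After a burst of length 2, user 2 computes
\begin{align*}
s_0[t]&=x_2[t+2]+x_0[t+3]+x_1[t+4]+x_2[t+5],\\
s_1[t]&=x_0[t+2]+x_1[t+3]+x_2[t+4].
\end{align*}

\subsection{Regions (c) and (d)}

Let $T=\min\{T_1,T_2\}$. In region (c), $T=T_1\ge B_2$ by~\eqref{eq:large}. In region (d), $T=T_2\ge B_2$. The single-user $(B_2,T)$ code serves both users, and its rate $T/(T+B_2)$ is the value in~\eqref{eq:C}. This completes the proof of Theorem~\ref{thm:large}.

\section{Proof of Theorem~\ref{thm:low} in Region (e)}\label{sec:e}

\subsection{Code Construction}

Here $\kappa=B_1+B_2-T_2$ satisfies $1\le\kappa\le B_1\le T_1$. Let $\by$ be the output of the single-user $(\kappa,T_1)$ code. By Lemma~\ref{lem:div}, there are linear maps $A$ and $A'$ such that
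\begin{equation}\label{eq:split}
\bs[t]=A(\by[t+\kappa,t+B_1])+A'(\by[t+B_1+1,t+T_1]).
\end{equation}
As in~\cite{BLK}, we superimpose a copy of the source delayed by $T_2$. Transmit
\[
\bx[t]=\bigl(\by[t],\ \ \bs[t-T_2]+A(\by[t-B_1+\kappa,t])\bigr).
\]
The rate is $T_1/(2T_1+\kappa)$, and (i) is inherited from $\by$.

User 1 knows $\bs[t+B_1-T_2]$ from the past, so $\bx[t+B_1]$ gives the first term of~\eqref{eq:split}. The second term comes from $\bx[t+B_1+1,t+T_1]$. For user 2, the second component of $\bx[t+T_2]$ is $\bs[t]+A(\by[t+B_2,t+T_2])$, and the argument of $A$ lies in that user's window. So (ii) holds for both users.

\subsection{Converse}

Use the periodic erasure channel $(B_2,T_1)$, noting that $T_1>T_2-B_2$. Then (G1), (G2) and (G3) supply $T_1+B_2-T_2$, $B_1$ and $T_1$ good times per period. These sets are disjoint because $T_1+B_2-T_2\le B_2-B_1$. Lemma~\ref{lem:pec} gives $R\le T_1/(2T_1+\kappa)$.

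\section{Proof of Theorem~\ref{thm:low} in Region (f)}\label{sec:f}

Put $\delta=B_2-T_1$ and $\Delta=T_2-T_1$. Then $1\le\delta\le\Delta\le B_1$ and $\kappa=B_1\delta/\Delta$.

\subsection{Code Construction}

Work over a field in which both $z^\Delta-1$ and $z^{T_1}-1$ split. Take $(r,k)=(\delta,\Delta)$, and let $\by[t]$ be the highest $\Delta$ symbols of $\Phi_1(\bs,0)[t]$. Split $\bs[t]$ into its lowest $\delta$ symbols $\bu[t]$ and its other $\Delta-\delta$ symbols $\bv[t]$. Then $S_t$ and $\by[t]$ determine $\bv[t]$. Moreover, $z^\delta\by=\Phi_1(\bs,\bp)$ for the stream $\bp$ that cancels the lowest $\delta$ symbols. By Lemma~\ref{lem:div}, $\by[t+\delta,t+\Delta]$ therefore determines $\bs[t]$.

Run $T_1$ copies of this encoder in parallel, and now let $\bs,\bu,\bv,\by$ denote the combined streams. Then $\bu[t]$ has $\delta T_1$ symbols. Encode $\bu$ into a stream $\bw$ with $\delta$ copies of the single-user $(B_1,T_1)$ code, and transmit
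\[
\bx[t]=\bigl(\bv[t],\ \bw[t],\ \by[t-T_1]\bigr).
\]
The rate is
\[
\frac{\Delta T_1}{(\Delta-\delta)T_1+\delta(T_1+B_1)+\Delta T_1}=\frac{T_1}{2T_1+\kappa}.
\]
The first two components give (i). User 1 obtains $\bu[t]$ from $\bw[t+B_1,t+T_1]$, and $\bv[t]$ from the past and the packet $\by[t]$ contained in $\bx[t+T_1]$. The window of user 2 contains $\by[t+\delta,t+\Delta]$. So (ii) holds for both users.

\subsection{Converse}

We extend the double counting that~\cite{BLK} uses when $T_2=B_2$. Define
\[
\eta_\tau=H\bigl(\bx[\tau]\bigm|\bx[\tau-\Delta+1,\tau-1],\,S_{\tau-T_1}\bigr).
\]

\subsubsection{An Upper Bound on $\eta_\tau$}
Let $j\ge B_2$ and $V=\bx[j,j+\Delta-1]$. For each of the $\delta$ times $t\in[j-B_2,j-T_1-1]$, the block $V$ contains $\bx[t+B_2,t+T_2]$, so $(S_t,V)$ determines $\bs[t]$. Hence $I(V;S_{j-T_1})\ge\delta H(\bs)$. By the chain rule, and because conditioning reduces entropy,
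\[
\sum_{\tau=j}^{j+\Delta-1}\eta_\tau\ \le\ H(V\mid S_{j-T_1})\ \le\ \Delta m-\delta H(\bs).
\]
Summing over consecutive blocks gives
\begin{equation}\label{eq:eta}
\limsup_{N\to\infty}\frac1N\sum_{\tau<N}\eta_\tau\ \le\ m-\frac{\delta}{\Delta}H(\bs).
\end{equation}

\subsubsection{The Periodic Channel}
Use the periodic erasure channel $(B_2,T_1)$, with period $P=B_2+T_1$. In each run of kept packets, call the first $T_2-B_1$ \emph{early} and the other $B_1-\Delta$ \emph{late}. We claim that $\bs[t]$ is determined by $S_t$, the early packets of its own and the next period, and the late packets up to time $t+T_1$. Every period is treated like the first, where there are three cases.
\begin{itemize}
\item If $t<B_2-B_1$, user 2 needs only $\bx[B_2,t+T_2]$, and these packets are early.
\item If $B_2-B_1\le t<B_2$, user 1 needs only kept packets up to time $t+T_1$.
\item If $B_2\le t<P$, user 2 needs $\bx[t,P-1]$, where $P-1\le t+T_1$. It also needs at most the first $T_2-B_2$ kept packets of the next period, and these are early.
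\end{itemize}

Now start the periodic pattern at a time $\phi\in[0,P-1]$, and condition on $S_\phi$. Form a list that begins with the early packets of the first $n+1$ periods. Then, for $t=\phi,\ldots,\phi+nP-1$ in turn, append $\bx[t+T_1]$ if it is late, and append $\bs[t]$. Every late packet up to time $t+T_1$ precedes $\bs[t]$, since none occurs before time $\phi+B_2>\phi+T_1$.

Expand the conditional entropy of the list by the chain rule. By the claim, each $\bs[t]$ contributes zero. A late packet $\bx[\tau]$ comes after $S_{\tau-T_1}$. It also comes after $\bx[\tau-\Delta+1,\tau-1]$, which lies in the same run because $T_2-B_1\ge\Delta$. So it contributes at most $\eta_\tau$. The list contains $nP$ source packets independent of $S_\phi$, and therefore
\[
nP\,H(\bs)\ \le\ (n+1)(T_2-B_1)\,m+\sum_{\substack{\tau<(n+1)P\\ \tau\ \text{late}}}\eta_\tau .
\]
Each $\tau$ is late for at most $B_1-\Delta$ of the $P$ values of $\phi$. Sum over $\phi$, divide by $nP$, let $n\to\infty$ and apply~\eqref{eq:eta}:
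\[
P\,H(\bs)\ \le\ (T_2-B_1)\,m+(B_1-\Delta)\Bigl(m-\frac{\delta}{\Delta}H(\bs)\Bigr)\ =\ T_1m-(\kappa-\delta)H(\bs).
\]
Since $P-\delta=2T_1$, this says $R\le T_1/(2T_1+\kappa)$. The proof of Theorem~\ref{thm:low} is complete.

\section{Conclusion}

The large-delay capacity theorem of Badr, Lui and Khisti follows from one polynomial identity and one application of the chain rule. A single-user code for the short burst leaves a remainder that can be read from a short window, and this remainder carries the parity checks needed for the long burst. The same encoder attains the capacity in the low-delay regime, so the two-user capacity is determined for all burst lengths and delays.

\end{document}
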